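\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{\bf Global Existence and Boundedness in a Keller--Segel System with Arbitrary Motility and Indirect Signal Production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann problem for $u_t=\Delta(\gamma(v)u)-uf(u)$, $\tau v_t=\Delta v-v+h$, $\delta h_t+h=u$ in a smooth bounded domain of $\mathbb R^N$. Classical solutions are shown to be global in every dimension for every smooth positive motility $\gamma$ and every $f$ that is bounded from below. No monotonicity, growth or decay condition is imposed on $\gamma$. In the same generality, linear damping, $\liminf_{s\to\infty}f(s)>0$, makes all solutions uniformly bounded. Without a source, a lower bound on $\gamma$ suffices for boundedness: $s^{N/(N-2)}\gamma(s)\to\infty$ if $N\ge3$, and $\gamma(s)\ge ce^{-\chi s}$ with mass below $2\pi/\chi$ if $N=2$. The eventual bound depends on the data only through the mass, and for such a bound the exponent $N/(N-2)$ and the constant $2\pi$ are optimal. The main tool is an estimate for the space-time integral of $\gamma(v)u$ that uses $\gamma$ only on a bounded interval.

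\smallskip
\noindent\textit{2020 Mathematics Subject Classification:} 35K51; 35K59; 35B45; 35Q92
\end{abstract}

\section{Introduction}

Cells that adapt their motion to a chemical of their own making can form aggregates. If each cell measures the chemical only at its own position, the model of Keller and Segel \cite{KS} becomes
\begin{equation}\label{direct}
u_t=\Delta(\gamma(v)u),\qquad \tau v_t=\Delta v-v+u .
\end{equation}
Here $u$ is the density of the cells, $v$ is the concentration of the signal, and $\gamma>0$ is the motility. The signal attracts where $\gamma'<0$ and repels where $\gamma'>0$.

The Neumann problem for \eqref{direct} has global classical solutions in every dimension under each of several structural conditions. It suffices that $\gamma$ be non-increasing \cite{FJ,FS,JLZ}, that $\limsup_{s\to\infty}\gamma(s)<1/\tau$ or that $\gamma$ lie between two positive constants \cite{XJ}, or that $\liminf_{s\to\infty}\gamma(s)>1/\tau$ \cite{JL}. Boundedness depends on the decay of $\gamma$. It is known for subexponential decay if $N=2$, and for power-like decay with exponent below $N/(N-2)$ if $N\ge3$ \cite{JLZ,XJ}. For $\gamma(s)=e^{-s}$, some solutions blow up in infinite time \cite{FJ,FS,JW}. A logistic source was added to \eqref{direct} in \cite{Fu}, and slightly superlinear damping was later shown to prevent this blow-up when $N\le3$ \cite{LJ,XJ2}.

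In some species the signal is emitted by a sedentary part of the population, as in the model for the mountain pine beetle in \cite{STP}; see \cite{La} for its analysis. Combining this mechanism with \eqref{direct} leads to the problem considered here:
\begin{subequations}\label{P}
\begin{align}
&u_t=\Delta(\gamma(v)u)-uf(u), &&(t,x)\in(0,\infty)\times\Omega,\label{Pu}\\
&\tau v_t=\Delta v-v+h, &&(t,x)\in(0,\infty)\times\Omega,\label{Pv}\\
&\delta h_t+h=u, &&(t,x)\in(0,\infty)\times\Omega,\label{Ph}\\
&\nabla u\cdot\mathbf n=\nabla v\cdot\mathbf n=0, &&(t,x)\in(0,\infty)\times\partial\Omega,\\
&(u,v,h)(0)=(u_0,v_0,h_0), &&x\in\Omega .
\end{align}
\end{subequations}
Throughout, $\Omega\subset\mathbb R^N$, $N\ge1$, is a smooth bounded domain with outer normal $\mathbf n$, and $\tau,\delta>0$.

Lv and Wang \cite{LW} obtained bounded solutions for decreasing $\gamma$ with $\gamma'/\gamma$ bounded and damping of order $u^l$, $l>\max\{1,N/2\}$. A variant with nonlinear production, decreasing $\gamma$ and at least cubic damping is treated in \cite{TSM}. The closest work, and to our knowledge the strongest on \eqref{P}, is that of Sun and Jiang \cite{SJ}. For \emph{non-increasing} $\gamma$ they prove:
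\begin{itemize}
\item[(a)] global existence if $f\equiv0$;
\item[(b)] boundedness if $f\equiv0$ and $\inf\gamma>0$;
\item[(c)] for $N=2$, $f\equiv0$, $\tau=\delta=1$ and $\gamma(s)=e^{-s}$, boundedness for masses below $4\pi$ ($8\pi$ in the radial case), and existence of unbounded solutions for masses in $(8\pi,\infty)\setminus4\pi\mathbb N$;
\item[(d)] boundedness if $f(s)\to\infty$ as $s\to\infty$.
\end{itemize}

We improve each of these results. The initial data are those of \cite{SJ}:
\begin{equation}\label{A0}
\begin{gathered}
u_0,v_0\in W^{2,\infty}(\Omega),\quad h_0\in W^{1,\infty}(\Omega),\quad u_0,v_0,h_0\ge0,\quad u_0\not\equiv0,\\
\nabla u_0\cdot\mathbf n=\nabla v_0\cdot\mathbf n=0\ \text{ on }\partial\Omega .
\end{gathered}\tag{A0}
\end{equation}
On the nonlinearities we assume only that
\begin{gather}
\gamma\in C^3([0,\infty)),\qquad\gamma>0,\label{A1}\tag{A1}\\
f\in C^1([0,\infty)),\qquad f\ge-\lambda\ \text{ for some }\lambda\ge0.\label{H}\tag{H}
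\end{gather}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\bar z$ for the mean of $z$ over $\Omega$, and we put
\[
\gamma^*(s):=\max_{[0,s]}\gamma,\qquad\gamma_*(s):=\min_{[0,s]}\gamma,\qquad
X(t):=\|u(t)\|_\infty+\|v(t)\|_\infty+\|h(t)\|_\infty .
\]

Our main result is that no choice of the motility leads to blow-up in finite time.

\begin{theorem}\label{T1}
Let $N\ge1$ and assume \eqref{A0}, \eqref{A1} and \eqref{H}. Then \eqref{P} has a unique global nonnegative classical solution, with
\[
u,v\in C^0([0,\infty)\times\overline\Omega)\cap C^{1,2}((0,\infty)\times\overline\Omega),\qquad h\in C^1([0,\infty);C^0(\overline\Omega)).
\]
If $f\ge0$, there is $C>0$ such that $\|v(t)\|_\infty\le C(1+t)$ for all $t\ge0$.
\end{theorem}

\begin{remark}
The theorem covers motilities such as $\gamma(s)=\exp(e^s\sin s)$, which oscillate between arbitrarily small and arbitrarily large values. For non-increasing $\gamma$ and $f\equiv0$, it replaces the exponential bound on $v$ in \cite{SJ} by a linear one. Some lower bound on $f$ is needed, since constant solutions blow up when $f(s)=-s$.
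\end{remark}

The next result applies in particular to the homogeneous case $f\equiv0$. It allows $\gamma$ to decay and requires no upper bound on $\gamma$ at infinity.

\begin{theorem}\label{T2}
Assume \eqref{A1} and \eqref{H} with $f\ge0$, and let $m>0$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $N=1$;
\item[(ii)] $N=2$ and $\gamma(s)\ge ce^{-\chi s}$ on $[0,\infty)$, where $c>0$ and $0\le\chi<2\pi/m$;
\item[(iii)] $N\ge3$ and, with a certain constant $C_*=C_*(\Omega,\delta)$,
\[
\liminf_{s\to\infty}s^{\frac N{N-2}}\gamma(s)>C_*m^{\frac N{N-2}}\big(1+\gamma^*(C_*m)\big).
\]
\end{itemize}
Then there is $C=C(\Omega,\tau,\delta,\gamma,m)$ such that every solution with data satisfying \eqref{A0} and $\|u_0\|_1\le m$ obeys
\begin{equation}\label{absorb}
\sup_{t\ge0}X(t)<\infty\qquad\text{and}\qquad\limsup_{t\to\infty}X(t)\le C .
\end{equation}
\end{theorem}

Thus solutions of any mass are bounded if $N=2$ and $\gamma$ decays more slowly than every exponential, or if $N\ge3$ and $s^{N/(N-2)}\gamma(s)\to\infty$. At the critical exponent, $\gamma(s)\ge c(1+s)^{-N/(N-2)}$, solutions of small mass are bounded. Both thresholds are optimal for \eqref{absorb}, even among non-increasing motilities.

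\begin{theorem}\label{T3}
Let $f\equiv0$ and $m>0$. Put $\Theta(s)=e^{\chi s}$ with $\chi>2\pi/m$ if $N=2$, and $\Theta(s)=(1+s)^k$ with $k>N/(N-2)$ if $N\ge3$. Then there is a non-increasing $\gamma\in C^\infty([0,\infty))$ with $1/\Theta\le\gamma\le1$ for which \eqref{P} has positive classical steady states $(u_n,v_n,h_n)$ such that $\|u_n\|_1\le m$ and $\|v_n\|_\infty\to\infty$.
\end{theorem}

\begin{remark}
Theorem \ref{T3} rules out a bound that depends on the data only through the mass. It does not exhibit a single unbounded trajectory. For \eqref{direct}, boundedness has been stated under the condition $\chi m<4\pi$, with constants depending on the data; see, e.g., \cite{JLZ}. The steady states above also solve \eqref{direct}, so for $2\pi<\chi m<4\pi$ such constants cannot in general depend on the mass alone.
\end{remark}

For the exponential motility we close the gap between $4\pi$ and $8\pi$ in (c), so that $4\pi$ is the critical mass for general data. The masses in $4\pi\mathbb N$ are not covered.

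\begin{theorem}\label{T4}
Let $N=2$, $f\equiv0$, $\tau=\delta=1$ and $\gamma(s)=e^{-s}$. For every $m\in(4\pi,\infty)\setminus4\pi\mathbb N$ there are data satisfying \eqref{A0} and $\|u_0\|_1=m$ for which $\limsup_{t\to\infty}X(t)=\infty$.
\end{theorem}

Finally, in the nonhomogeneous case the damping need not be superlinear.

\begin{theorem}\label{T5}
Let $N\ge1$, assume \eqref{A1}, and let $f\in C^1([0,\infty))$ satisfy $\liminf_{s\to\infty}f(s)>0$. Then there is $C=C(\Omega,\tau,\delta,\gamma,f)$ such that \eqref{absorb} holds for all data satisfying \eqref{A0}.
\end{theorem}

\begin{remark}
An admissible source is $-uf(u)=ru/(1+u)-\mu u$ with any $r,\mu>0$. By Theorem \ref{T4}, the hypothesis cannot be weakened to $\liminf_{s\to\infty}f(s)\ge0$.
\end{remark}

\noindent\textbf{Main ideas.}
Let $\varphi=\gamma(v)u$. Following Fujie and Jiang \cite{FJ}, we study an elliptic potential $w$ of $u$. We invert $-\Delta$, as in the duality estimates of \cite{DLTW,JL}, instead of $I-\Delta$. For $f\equiv0$ this gives $w_t+\varphi=\bar\varphi$, so an upper bound for $w$ requires only a bound for $\int\bar\varphi\,\rd t$. A related reduction appears in \cite{JL}, where it is completed by energy estimates under a condition on $\gamma$ at infinity.

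The new point is that $\bar\varphi$ does not depend on $x$, so it can be estimated on any part of the domain. Indirect production prevents $v$ from decreasing quickly. Hence $v$ stays below a fixed level on half of $\Omega$ during a whole unit of time. Integrating the identity over that half bounds $\int\bar\varphi\,\rd t$, whatever $\gamma$ does at higher levels.

From \cite{SJ} we take the equation for $\delta v_t+v$, the passage from $w$ to $v$ through the potential of $h$, and the weighted integrals $\int_\Omega u\varphi^{p-1}$. There, the sign of $\gamma'$ makes a one-sided bound on $v_t$ sufficient. We prove instead that $|v_t|$ is at most logarithmic in $\|u\|_\infty$, in the spirit of \cite{BG}. A Moser--Alikakos iteration \cite{Al} bounds $\|u\|_\infty$ by a power of $\|v_t\|_\infty$, and the two estimates close.

Section \ref{S2} collects preliminary facts, and Section \ref{S3} contains the estimate for $\bar\varphi$. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}, Theorems \ref{T3} and \ref{T4} in Section \ref{S6}, and Theorem \ref{T5} in Section \ref{S7}.

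\section{Preliminaries}\label{S2}

The local theory does not involve the monotonicity of $\gamma$.

\begin{theorem}[{\cite[Theorem 2.1]{SJ}}]\label{local}
Assume \eqref{A0}, \eqref{A1} and $f\in C^1([0,\infty))$. Then \eqref{P} has a unique nonnegative classical solution on a maximal interval $[0,T_{\max})$, with the regularity stated in Theorem \ref{T1} on that interval. If $T_{\max}<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T_{\max}$.
\end{theorem}

In Sections \ref{S2}--\ref{S5} we assume \eqref{A0}, \eqref{A1} and \eqref{H}, and $(u,v,h)$ is this solution. Integration over $\Omega$ gives
\begin{equation}\label{means}
\bar u'=-\overline{uf(u)}\le\lambda\bar u,\qquad\delta\bar h'+\bar h=\bar u,\qquad\tau\bar v'+\bar v=\bar h .
\end{equation}
Hence $\bar u(t)\le e^{\lambda t}\bar u_0$, and
\begin{equation}\label{means2}
\max\{\bar v(t),\bar h(t)\}\le\max\Big\{\bar v_0,\bar h_0,\max_{[0,t]}\bar u\Big\},\qquad
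\limsup_{t\to\infty}\bar v\le\limsup_{t\to\infty}\bar h\le\limsup_{t\to\infty}\bar u .
\end{equation}
Statements about $t\to\infty$ always presuppose $T_{\max}=\infty$.

Let $(P_t)_{t\ge0}$ be the Neumann heat semigroup and $S(t):=e^{-t/\tau}P_{t/\tau}$. The operator $P_t$ has a nonnegative symmetric kernel $p(t,x,y)$ and preserves constants and integrals. There are $C,\nu>0$, depending only on $\Omega$, such that for all $t>0$ and $z\in C^0(\overline\Omega)$,
\begin{align}
\|P_t(z-\bar z)\|_\infty&\le Ct^{-N/2}e^{-\nu t}\|z\|_1,\label{heat1}\\
\|\Delta P_tz\|_\infty&\le C(1+t^{-1})\|z\|_\infty .\label{heat2}
\end{align}
For \eqref{heat1} see \cite[Lemma 1.3]{Wi}. Estimate \eqref{heat2} expresses the analyticity of the semigroup on $C^0(\overline\Omega)$; see \cite[Section 3.1.5]{Lu}. We also use the Gagliardo--Nirenberg inequality in the form
\begin{equation}\label{GN}
\|z\|_2^2\le\varepsilon\|\nabla z\|_2^2+C\varepsilon^{-N/2}\|z\|_1^2,\qquad z\in H^1(\Omega),\quad0<\varepsilon\le1,
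\end{equation}
and, for $N=2$, the Moser--Trudinger inequality \cite[Proposition 2.3]{CY} in the form
\begin{equation}\label{MT}
\int_\Omega e^z\,\rd x\le C\exp\Big(\frac{\|\nabla z\|_2^2}{8\pi}\Big),\qquad z\in H^1(\Omega),\quad\bar z=0 .
\end{equation}

For $z\in C^0(\overline\Omega)$ and a constant $\kappa$ to be fixed, set
\[
\K_0[z]:=\int_0^\infty P_t(z-\bar z)\,\rd t,\qquad\K[z]:=\K_0[z]+\kappa\bar z .
\]
Then $\K_0[z]$ is the mean-free solution of the Neumann problem $-\Delta Z=z-\bar z$, and it belongs to $W^{2,p}(\Omega)$ for all $p<\infty$. In particular,
\begin{equation}\label{Kprop}
-\Delta\K[z]=z-\bar z,\qquad\overline{\K[z]}=\kappa\bar z,\qquad\K[1]=\kappa,\qquad\K[\Delta Z]=\bar Z-Z,
\end{equation}
where $Z\in C^2(\overline\Omega)$ satisfies $\nabla Z\cdot\mathbf n=0$ on $\partial\Omega$.

\begin{lemma}\label{LK}
There is $\kappa=\kappa(\Omega)\ge1$ such that, for all nonnegative $z\in C^0(\overline\Omega)$ and all $\sigma>0$,
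\begin{equation}\label{Kpos}
\K[z]\ge\bar z\qquad\text{and}\qquad\|P_\sigma\K[z]\|_\infty\le\omega(\sigma)\|z\|_1 .
\end{equation}
Here, with $C=C(\Omega)$,
\[
\omega(\sigma):=\begin{cases}C,&N=1,\\ \frac1{2\pi}\ln_+\frac1\sigma+C,&N=2,\\ C(1+\sigma^{1-N/2}),&N\ge3 .\end{cases}
\]
\end{lemma}

\begin{proof}
We have $P_t(z-\bar z)\ge-\bar z$ for $t\le1$, and $P_t(z-\bar z)\ge-Ce^{-\nu t}\bar z$ for $t\ge1$ by \eqref{heat1}. So $\K_0[z]\ge-C\bar z$, and we take $\kappa=C+1$.

Since $P_\sigma\K[z]=\kappa\bar z+\int_\sigma^\infty P_t(z-\bar z)\,\rd t$, the second claim follows from \eqref{heat1} if $N\ne2$.

Let $N=2$. Consider a continuous probability density $\rho\le B$ on $\overline\Omega$ and put $Z=\K_0[\rho]$, so that $\int_\Omega\rho Z=\|\nabla Z\|_2^2$. Jensen's inequality and \eqref{MT} give
\[
e^{4\pi\|\nabla Z\|_2^2}\le\int_\Omega\rho e^{4\pi Z}\,\rd x\le CBe^{2\pi\|\nabla Z\|_2^2},
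\qquad\text{so}\qquad\|\nabla Z\|_2^2\le\frac1{2\pi}\ln(CB).
\]
Now let $\|z\|_1=1$ and $x\in\Omega$. By \eqref{heat1}, the probability densities $\rho_1=p(\sigma/2,x,\cdot)$ and $\rho_2=P_{\sigma/2}z$ are bounded by $B=C(1+1/\sigma)$. Therefore
\[
P_\sigma\K_0[z](x)=\int_\Omega\rho_1\K_0[\rho_2]=\int_\Omega\nabla\K_0[\rho_1]\cdot\nabla\K_0[\rho_2]\le\frac1{2\pi}\ln_+\frac1\sigma+C .\qedhere
\]
\end{proof}

From now on $\kappa$ is fixed. Note that $\K$ is order preserving.

\section{Auxiliary functions and the key estimate}\label{S3}

Define
\[
\varphi:=\gamma(v)u,\qquad w:=\K[u],\qquad\eta:=\K[h],\qquad\psi_0:=v_0+\frac\delta\tau(\Delta v_0-v_0+h_0).
\]
Then $\varphi\ge0$, $w\ge\bar u\ge0$ and $\eta\ge\bar h\ge0$, and $\psi_0\in L^\infty(\Omega)$ by \eqref{A0}. The two identities below are variants of those in \cite[Section 3]{SJ}.

\begin{lemma}
In $(0,T_{\max})\times\Omega$ we have
\begin{gather}
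w_t+\varphi+\K[uf(u)]=\bar\varphi,\label{id1}\\
\delta v_t+v=S(t)\psi_0+\frac1\tau\int_0^tS(t-s)u(s)\,\rd s .\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
Applying $\K$ to \eqref{Pu} and using \eqref{Kprop} gives \eqref{id1}. Next,
$v(t)=S(t)v_0+\frac1\tau\int_0^tS(s)h(t-s)\,\rd s$.
Since $v_0$ lies in the domain of the Neumann Laplacian on $L^2(\Omega)$ and $h$ is $C^1$ in time, we may differentiate:
\[
v_t(t)=\frac1\tau S(t)(\Delta v_0-v_0+h_0)+\frac1\tau\int_0^tS(s)h_t(t-s)\,\rd s .
\]
Together with \eqref{Ph}, these two formulas yield \eqref{id2}.
\end{proof}

The following estimate is the basis of Theorems \ref{T1}, \ref{T2} and \ref{T5}.

\begin{lemma}\label{key}
Let $0\le t_0<t_1<T_{\max}$ with $t_1\le t_0+1$, and put
\[
M:=\max_{[t_0,t_1]}\bar u,\qquad R:=e^{1/\delta}\big(2\bar v(t_1)+e^{-t_0/\tau}\|\psi_0\|_\infty\big).
\]
Then
\[
\int_{t_0}^{t_1}\bar\varphi\,\rd t\le2M\big(\kappa(1+\lambda)+\gamma^*(R)\big).
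\]
\end{lemma}

\begin{proof}
Let $\beta=e^{-t_0/\tau}\|\psi_0\|_\infty$. By \eqref{id2} and $u\ge0$, we have $\delta v_t+v\ge-\beta$ on $(t_0,t_1)\times\Omega$. Thus $t\mapsto e^{t/\delta}(v(t,x)+\beta)$ is non-decreasing, and
\[
v(t,x)\le e^{1/\delta}\big(v(t_1,x)+\beta\big),\qquad(t,x)\in[t_0,t_1]\times\Omega .
\]
By Markov's inequality, the set $E:=\{x\in\Omega: v(t_1,x)\le2\bar v(t_1)\}$ satisfies $|E|\ge|\Omega|/2$. On $[t_0,t_1]\times E$ we have $v\le R$, and hence $\varphi\le\gamma^*(R)u$.

Integrating \eqref{id1} over $(t_0,t_1)\times E$, we find
\[
|E|\int_{t_0}^{t_1}\bar\varphi\,\rd t=\int_E\big(w(t_1)-w(t_0)\big)+\int_{t_0}^{t_1}\!\!\int_E\varphi+\int_{t_0}^{t_1}\!\!\int_E\K[uf(u)] .
\]
As $w\ge0$, the first term is at most $\kappa|\Omega|\bar u(t_1)$. The second is at most $\gamma^*(R)|\Omega|M$. In the third we use $\K[uf(u)]\le\K[u(f(u)+\lambda)]$, where the right-hand side is nonnegative. By \eqref{Kprop} and \eqref{means}, this term is therefore at most
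\[
\kappa\int_{t_0}^{t_1}\!\!\int_\Omega u\big(f(u)+\lambda\big)\le\kappa|\Omega|\big(\bar u(t_0)-\bar u(t_1)+\lambda M\big).
\]
The three bounds add up to at most $|\Omega|M(\kappa+\kappa\lambda+\gamma^*(R))$, which proves the lemma.
\end{proof}

\begin{corollary}\label{flux}
\begin{itemize}
\item[(i)] If $T\le T_{\max}$ is finite, then $\int_0^T\bar\varphi\,\rd t<\infty$.
\item[(ii)] If $\limsup_{t\to\infty}\bar u(t)\le b<\infty$, then
\[
\limsup_{t\to\infty}\int_t^{t+1}\bar\varphi\,\rd s\le\Lambda(b):=2b\Big(\kappa(1+\lambda)+\gamma^*\big(2e^{1/\delta}b\big)\Big).
\]
\end{itemize}
\end{corollary}

\begin{proof}
In case (i), $\bar u$ and $\bar v$ are bounded on $[0,T)$ by \eqref{means} and \eqref{means2}. So the bound of Lemma \ref{key} is uniform in $t_0,t_1<T$. For (ii), combine Lemma \ref{key} with \eqref{means2} and use that $\gamma^*$ is continuous and non-decreasing.
\end{proof}

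\section{Global existence}\label{S4}

We show that a bound for $w$ controls first $v$ and then $u$. The estimates are stated so that they also apply for large times.

\subsection{Upper bound for $v$}

We refine the argument of \cite[Section 4.1]{SJ} so as to obtain a factor close to $1$ in front of $w$. This is needed for the constant $2\pi$ in Theorem \ref{T2}.

\begin{lemma}\label{Lv}
For each $\varepsilon\in(0,1]$ there is $C_\varepsilon=C_\varepsilon(\Omega,\tau,\delta)$ such that, for $T<T_{\max}$,
\begin{align}
\max_{[0,T]}\|v\|_\infty&\le(1+\varepsilon)\max_{[0,T]}\|w\|_\infty+C_\varepsilon\Big(\max_{[0,T]}\bar u+\|v_0\|_\infty+\|h_0\|_\infty\Big),\label{v1}\\
\limsup_{t\to\infty}\|v\|_\infty&\le(1+\varepsilon)\limsup_{t\to\infty}\|w\|_\infty+C_\varepsilon\limsup_{t\to\infty}\bar u .\label{v2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Ph} we have $\delta\eta_t+\eta=w$. Hence
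\begin{equation}\label{eta}
\max_{[0,T]}\|\eta\|_\infty\le\kappa\|h_0\|_\infty+\max_{[0,T]}\|w\|_\infty,\qquad
\limsup_{t\to\infty}\|\eta\|_\infty\le\limsup_{t\to\infty}\|w\|_\infty .
\end{equation}
Since $-\Delta\eta+\eta=h-\bar h+\eta\ge h$, equation \eqref{Pv} gives
\[
(\tau\partial_t-\Delta+1)(v-\eta)\le-\tau\eta_t=\frac\tau\delta(\eta-w)\le\frac\tau\delta\eta .
\]
By Duhamel's formula and the positivity of $S$,
\[
v(t)\le\eta(t)+S(t)v_0+\frac1\delta\int_0^tS(t-s)\eta(s)\,\rd s .
\]
For $t-s\le\delta\varepsilon$ we bound the integrand by $\|\eta(s)\|_\infty$. For $t-s>\delta\varepsilon$ we use \eqref{heat1} and $\bar\eta=\kappa\bar h$. This yields
\[
\|v(t)\|_\infty\le(1+\varepsilon)\max_{[(t-\delta\varepsilon)_+,t]}\|\eta\|_\infty+e^{-t/\tau}\|v_0\|_\infty+C_\varepsilon\int_0^te^{-(t-s)/\tau}\bar h(s)\,\rd s .
\]
Both claims now follow from \eqref{eta} and \eqref{means2}.
\end{proof}

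\subsection{Upper bound for $u$}

\begin{lemma}\label{Llog}
Let $t\in(0,T_{\max})$, and suppose that $u\le U$ and $w\le W$ on $[(t-1)_+,t]\times\Omega$. Then, with $C=C(\Omega,\tau)$,
\[
\|(\delta v_t+v)(t)\|_\infty\le e^{-t/\tau}\|\psi_0\|_\infty+\frac1\tau+CW\ln(2+U)+C\int_0^te^{-(t-s)/\tau}\|w(s)\|_\infty\,\rd s .
\]
\end{lemma}

\begin{proof}
We estimate $\int_0^tS(\sigma)u(t-\sigma)\,\rd\sigma$ in \eqref{id2}. The range $\sigma\le1/(2+U)$ contributes at most $U/(2+U)\le1$. Elsewhere we use $u=\bar u-\Delta w$, $\bar u\le\|w\|_\infty$ and \eqref{heat2}, which give
\[
\|S(\sigma)u(t-\sigma)\|_\infty\le C(1+\sigma^{-1})e^{-\sigma/\tau}\|w(t-\sigma)\|_\infty .
\]
The term $\sigma^{-1}$, integrated over $1/(2+U)<\sigma<1$, contributes at most $CW\ln(2+U)$. The rest is bounded by the last integral in the statement.
\end{proof}

\begin{lemma}\label{LMoser}
Let $0<\theta\le1$ and $\theta\le t<T_{\max}$. If $v\le V$ and $|v_t|\le1/\theta$ on $(t-\theta,t]\times\Omega$, then
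\[
\|u(t)\|_\infty\le C\theta^{-N/2}\max_{[t-\theta,t]}\bar u,\qquad C=C(\Omega,\gamma,\lambda,V).
\]
\end{lemma}

\begin{proof}
Choose $a\in(0,1]$ such that $a\le\gamma\le1/a$ and $|\gamma'|/\gamma\le1/a$ on $[0,V]$. Put $\alpha=N/2$, and let $\sigma\in(0,\theta]$ be the time elapsed since $t-\theta$. For $p=1,2,4,\dots$ define
\[
y_p:=\int_\Omega u\varphi^{p-1}\,\rd x=\int_\Omega\gamma(v)^{p-1}u^p\,\rd x,\qquad
M_p:=\sup_{0<\sigma\le\theta}\sigma^{\alpha(p-1)}y_p .
\]
Note that $ay_p\le\int_\Omega\varphi^p\le y_p/a$. For $p\ge2$, equation \eqref{Pu} gives
\begin{align*}
y_p'&=p\int_\Omega\varphi^{p-1}\big(\Delta\varphi-uf(u)\big)+(p-1)\int_\Omega\frac{\gamma'(v)}{\gamma(v)}v_t\,u\varphi^{p-1}\\
&\le-\frac{4(p-1)}p\|\nabla\varphi^{p/2}\|_2^2+p\Big(\lambda+\frac1{a\theta}\Big)y_p .
\end{align*}
With $D:=(\alpha+\lambda+1/a)p/\sigma\ge1$, it follows that
\[
(\sigma^{\alpha p}y_p)'\le\sigma^{\alpha p}\big(Dy_p-2\|\nabla\varphi^{p/2}\|_2^2\big).
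\]
Inequality \eqref{GN}, applied to $\varphi^{p/2}$ with $\varepsilon=a/D$, shows that
\[
Dy_p\le\frac Da\|\varphi^{p/2}\|_2^2\le\|\nabla\varphi^{p/2}\|_2^2+CD^{1+\alpha}y_{p/2}^2 .
\]
Since $y_{p/2}^2\le\sigma^{-\alpha(p-2)}M_{p/2}^2$, we arrive at
\[
(\sigma^{\alpha p}y_p)'\le Cp^{1+\alpha}\sigma^{\alpha-1}M_{p/2}^2,
\]
with $C$ independent of $p$ and $\theta$. Integration from $\sigma=0$ gives $M_p\le Cp^{1+\alpha}M_{p/2}^2$. As $\sum_jj2^{-j}<\infty$, iteration yields $M_p^{1/p}\le CM_1$ for all $p=2^j$. In particular,
\[
a^{1/p}\theta^{\alpha(1-1/p)}\|\varphi(t)\|_p\le CM_1 .
\]
We let $p\to\infty$ and recall that $u\le\varphi/a$ and $y_1=|\Omega|\bar u$.
\end{proof}

\begin{proposition}\label{criterion}
If $w$ is bounded on $[0,T_{\max})\times\Omega$, then $T_{\max}=\infty$ and $\sup_{t\ge0}X(t)<\infty$. If moreover $\limsup_{t\to\infty}\|w(t)\|_\infty\le W_\infty$, then
\[
\limsup_{t\to\infty}X(t)\le C(\Omega,\tau,\delta,\gamma,\lambda,W_\infty).
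\]
\end{proposition}

\begin{proof}
Since $\bar u\le\|w\|_\infty$, both $\bar u$ and, by \eqref{v1}, $v$ are bounded. Let $U(t):=\max_{[0,t]}\|u\|_\infty$. By Lemma \ref{Llog}, there is $C_1$ independent of $t$ such that $|v_t|\le C_1\ln(2+U(t))$ on $(0,t]\times\Omega$.

Put $\theta_0=\min\{1,T_{\max}/2\}$. For $t\in[\theta_0,T_{\max})$, Lemma \ref{LMoser} with
\[
\theta=\min\Big\{\theta_0,\frac1{C_1\ln(2+U(t))}\Big\}
\]
gives $\|u(t)\|_\infty\le C\ln^{N/2}(2+U(t))$. As $U$ is non-decreasing,
\[
U(t)\le U(\theta_0)+C\ln^{N/2}(2+U(t)),\qquad t\in[\theta_0,T_{\max}).
\]
Hence $U$ is bounded, and $T_{\max}=\infty$ by Theorem \ref{local}. By \eqref{Ph}, $h$ is bounded as well.

In the rest of the proof, constants depend only on $\Omega,\tau,\delta,\gamma,\lambda$ and $W_\infty$. Let $U_\infty:=\limsup_{t\to\infty}\|u(t)\|_\infty<\infty$. For all sufficiently large times we have $\bar u\le W_\infty+1$, $v\le C$ by \eqref{v2}, and $|v_t|\le C_2\ln(3+U_\infty)$ by Lemma \ref{Llog}. Lemma \ref{LMoser} with $\theta=\min\{1,(C_2\ln(3+U_\infty))^{-1}\}$ then shows that
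\[
U_\infty\le C\ln^{N/2}(3+U_\infty),
\]
so $U_\infty\le C$. Finally, $\limsup_{t\to\infty}\|h(t)\|_\infty\le U_\infty$ by \eqref{Ph}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
Suppose that $T_{\max}<\infty$. Since $\varphi\ge0$ and $\K[uf(u)]\ge-\lambda w$, identity \eqref{id1} implies $w_t\le\lambda w+\bar\varphi$. By Corollary \ref{flux}(i),
\[
w(t)\le e^{\lambda T_{\max}}\Big(\kappa\|u_0\|_\infty+\int_0^{T_{\max}}\bar\varphi\,\rd s\Big)<\infty,\qquad t<T_{\max}.
\]
Proposition \ref{criterion} then gives $T_{\max}=\infty$, a contradiction. So the solution is global.

If $f\ge0$, then $\bar u\le\bar u_0$ and $w_t\le\bar\varphi$. Corollary \ref{flux} yields $\|w(t)\|_\infty\le C(1+t)$, and \eqref{v1} transfers this bound to $v$.\qed

\section{Uniform-in-time boundedness without damping}\label{S5}

In this section $f\ge0$, $\lambda=0$ and $\|u_0\|_1\le m$, so that $\|u(t)\|_1\le m$ for all $t$. Set $\Gamma:=2\Lambda(m/|\Omega|)$. By Corollary \ref{flux}(ii) there is $t_*>0$, depending on the solution, such that
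\begin{equation}\label{Gamma}
\int_s^t\bar\varphi\le\Gamma(1+t-s),\qquad t_*\le s\le t .
\end{equation}

As in \cite{SJ,XJ}, we compare $w$ with a solution of a heat equation. Here the diffusivity depends on the current size of $v$, and the length of the time interval will be chosen proportional to the size of $w$.

\begin{lemma}\label{Lcomp}
Let $\sigma>0$ and $t-\sigma\ge t_*$. If $v\le V$ on $[t-\sigma,t]\times\Omega$, then
\[
\|w(t)\|_\infty\le m\,\omega\big(\gamma_*(V)\sigma\big)+\Gamma(1+\sigma).
\]
\end{lemma}

\begin{proof}
Let $a=\gamma_*(V)$. On this time interval, $\varphi\ge au=a(\bar u-\Delta w)\ge-a\Delta w$. Hence $w_t-a\Delta w\le\bar\varphi$ by \eqref{id1}. Since $\bar\varphi$ is constant in space,
\[
w(t)\le P_{a\sigma}\K[u(t-\sigma)]+\int_{t-\sigma}^t\bar\varphi .
\]
Now apply \eqref{Kpos} and \eqref{Gamma}.
\end{proof}

\begin{lemma}\label{Lgain}
Assume (i), (ii) or (iii) of Theorem \ref{T2}, with $C_*=C_*(\Omega,\delta)$ large enough. Then there are $\varepsilon\in(0,1/4]$ and $M_0>0$, depending only on $\Omega,\delta,\gamma,m$, with the following property. If
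\[
M\ge M_0,\qquad\sigma=\varepsilon M/\Gamma,\qquad t-\sigma\ge t_*,\qquad v\le(1+3\varepsilon)M\ \text{ on }[t-\sigma,t]\times\Omega,
\]
then $\|w(t)\|_\infty\le(1-\varepsilon)M$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lcomp}, $\|w(t)\|_\infty\le Q(M)+\Gamma+\varepsilon M$, where
\[
Q(M):=m\,\omega\big(\gamma_*((1+3\varepsilon)M)\,\varepsilon M/\Gamma\big).
\]
It therefore suffices to find $\varepsilon$ such that $\limsup_{M\to\infty}Q(M)/M<1-2\varepsilon$.

If $N=1$, then $Q$ is constant and we take $\varepsilon=1/4$.

If $N=2$, then $\gamma_*((1+3\varepsilon)M)\ge ce^{-\chi(1+3\varepsilon)M}$. Hence
\[
\limsup_{M\to\infty}\frac{Q(M)}M\le(1+3\varepsilon)\frac{m\chi}{2\pi},
\]
which is less than $1-2\varepsilon$ for small $\varepsilon$ because $m\chi<2\pi$.

If $N\ge3$, take $\varepsilon=1/4$ and let $\ell$ be the right-hand side of the inequality in (iii). For large $M$ we have $\gamma_*(2M)\ge\ell(2M)^{-N/(N-2)}$. Since $\big(\frac N{N-2}-1\big)\frac{N-2}2=1$, it follows that
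\[
\limsup_{M\to\infty}\frac{Q(M)}M\le C_3\,m\Big(\frac\Gamma\ell\Big)^{\frac{N-2}2},\qquad C_3=C_3(\Omega).
\]
If $C_*\ge2e^{1/\delta}/|\Omega|$, then $\Gamma\le4\kappa m(1+\gamma^*(C_*m))/|\Omega|$. The right-hand side above is then at most
$C_3\big(4\kappa/(C_*|\Omega|)\big)^{(N-2)/2}$, and we fix $C_*$ so large that this is at most $1/4$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
Let $\varepsilon$ and $M_0$ be as in Lemma \ref{Lgain}. Suppose first that $w$ is unbounded. Then there are $t_n\to\infty$ such that
\[
M_n:=\|w(t_n)\|_\infty=\max_{[0,t_n]}\|w\|_\infty\to\infty .
\]
From $w_t\le\bar\varphi$ and \eqref{Gamma} we get $M_n\le C+\Gamma t_n$. So $\sigma_n:=\varepsilon M_n/\Gamma\le C+t_n/4$, and $t_n-\sigma_n\ge t_*$ for large $n$. By \eqref{v1}, we also have $v\le(1+\varepsilon)M_n+C\le(1+3\varepsilon)M_n$ on $[0,t_n]\times\Omega$ for large $n$. Lemma \ref{Lgain} gives $M_n\le(1-\varepsilon)M_n$, which is impossible.

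Thus $M:=\limsup_{t\to\infty}\|w(t)\|_\infty$ is finite. Suppose that
\[
M\ge W_\infty:=\max\Big\{M_0,\frac{C_\varepsilon m}{\varepsilon|\Omega|}\Big\}.
\]
Then \eqref{v2} gives $\limsup_{t\to\infty}\|v(t)\|_\infty\le(1+2\varepsilon)M$. By Lemma \ref{Lgain}, $\|w(t)\|_\infty\le(1-\varepsilon)M$ for all large $t$, contradicting the definition of $M$. Hence $M<W_\infty$. Since $W_\infty$ depends only on $\Omega,\tau,\delta,\gamma,m$, Proposition \ref{criterion} yields \eqref{absorb}.\qed

\section{Threshold phenomena}\label{S6}

In this section $f\equiv0$ and $\|z\|_{H^1}^2:=\|\nabla z\|_2^2+\|z\|_2^2$. We use functions $\zeta_r\ge0$ that equal $1$ on $\Omega_r:=\Omega\cap B_r(x_0)$, where $r>0$ is small.

For $N\ge3$, take $x_0\in\Omega$ and let $\zeta_r$ be a standard cutoff supported in $B_{2r}(x_0)$. Then $\|\zeta_r\|_{H^1}^2\le Cr^{N-2}$.

For $N=2$, take $x_0\in\partial\Omega$ and Moser's function
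\[
\zeta_r(x):=\min\Big\{1,\frac{\ln_+(1/|x-x_0|)}{\ln(1/r)}\Big\}.
\]
The length of $\Omega\cap\partial B_\rho(x_0)$ is $(\pi+o(1))\rho$ as $\rho\to0$. Therefore
\begin{equation}\label{zeta}
\|\zeta_r\|_{H^1}^2=\frac{\pi+o(1)}{\ln(1/r)}\qquad\text{as }r\to0 .
\end{equation}
In both cases $\Omega_r$ contains a ball of radius $cr$, with $c>0$ independent of $r$.

\subsection{Large steady states of bounded mass}

\noindent\textbf{Proof of Theorem \ref{T3}.}
If $N\ge3$, we may decrease $k$ and assume that $k<(N+2)/(N-2)$.

\emph{Step 1: test functions.} We claim that there are $m'\in(0,m)$, $\beta>1$ and, for large $s$, radii $r(s)$ such that
\begin{equation}\label{test}
\|\beta s\zeta_{r(s)}\|_{H^1}^2\le m's,\qquad\Theta(s)|\Omega_{r(s)}|\to\infty\quad\text{as }s\to\infty .
\end{equation}
For $N\ge3$, take $m'=m/2$, $\beta=2$ and $r(s)^{N-2}=c'/s$ with $c'>0$ small. Then $|\Omega_{r(s)}|$ is of order $s^{-N/(N-2)}$, and $k>N/(N-2)$. For $N=2$, choose $m'$, $\beta$ and $\chi'$ with $2\pi\beta^2/m'<\chi'<\chi$. Then take $r(s)=e^{-\chi's/2}$ and use \eqref{zeta}.

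\emph{Step 2: the motility.} Put $s_0=0$. Choose inductively $s_n\ge s_{n-1}+2$ so large that the first part of \eqref{test} holds at $s_n$ and, with $r_n=r(s_n)$,
\begin{equation}\label{sn}
(\beta-1)s_n\ge2,\qquad\Theta(s_n)|\Omega_{r_n}|\ge n\,\Theta(s_{n-1}).
\end{equation}
Let $g\in C^\infty(\mathbb R)$ be non-decreasing, with $g=1$ on $(-\infty,s_1]$ and $g=\Theta(s_n)$ on $[s_n+1,s_{n+1}]$ for $n\ge1$. Then $1\le g\le\Theta$ on $[0,\infty)$, and we set $\gamma:=1/g$. The primitive $G(s):=\int_0^sg$ satisfies
\begin{equation}\label{G}
0\le G(s)\le sg(s)\quad(s\ge0),\qquad G(\beta s_n)\ge\tfrac12(\beta-1)s_n\Theta(s_n).
\end{equation}

\emph{Step 3: the steady states.} The growth of $g$ is subcritical. By the Sobolev embedding, or by \eqref{MT} if $N=2$, the functional $z\mapsto\int_\Omega G(z)$ is of class $C^1$ and weakly sequentially continuous on $H^1(\Omega)$. It thus has a maximizer $v_n$ on the ball $\{\|z\|_{H^1}^2\le m's_n\}$. Since $G$ is strictly increasing, we may take $v_n\ge0$, and $v_n$ lies on the boundary of the ball. By the Lagrange multiplier rule,
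\[
-\Delta v_n+v_n=c_ng(v_n)\ \text{ in }\Omega,\qquad\nabla v_n\cdot\mathbf n=0\ \text{ on }\partial\Omega,\qquad
c_n=\frac{m's_n}{\int_\Omega v_ng(v_n)}>0 .
\]
Elliptic regularity and the maximum principle show that $v_n$ is smooth and positive. Put $u_n=h_n=c_ng(v_n)$. Then $\gamma(v_n)u_n=c_n$ is constant, so $(u_n,v_n,h_n)$ is a steady state. Moreover, $\int_\Omega u_nv_n=m's_n$.

\emph{Step 4: the mass.} Comparing $v_n$ with $\beta s_n\zeta_{r_n}$ and using \eqref{G} and \eqref{sn}, we obtain
\[
c_n\le\frac{m's_n}{\int_\Omega G(v_n)}\le\frac{m's_n}{G(\beta s_n)|\Omega_{r_n}|}\le\frac{2m'}{(\beta-1)\,n\,\Theta(s_{n-1})}.
\]
On $\{v_n\le s_n\}$ we have $g(v_n)\le\Theta(s_{n-1})$. Hence
\[
\int_\Omega u_n\le\frac1{s_n}\int_\Omega u_nv_n+c_n\Theta(s_{n-1})|\Omega|\le m'+\frac Cn\le m
\]
for large $n$. For these $n$, finally, $m's_n=\int_\Omega u_nv_n\le m\|v_n\|_\infty$, so $\|v_n\|_\infty\to\infty$.\qed

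\subsection{Unboundedness for $\gamma(v)=e^{-v}$ above the mass $4\pi$}

Let $N=2$, $\tau=\delta=1$ and $\gamma(s)=e^{-s}$, and consider the Lyapunov functional
\[
\mathcal F(u,v,h):=\int_\Omega(u\ln u-uv)\,\rd x+\frac12\|v\|_{H^1}^2+\frac12\|\Delta v-v+h\|_2^2 .
\]
We quote the following from \cite[Section 6.2]{SJ}, which builds on \cite{HW,La}.

\begin{proposition}\label{SJprop}
Let $m\in(4\pi,\infty)\setminus4\pi\mathbb N$. The infimum $\lambda_m$ of $\mathcal F$ over the nonnegative steady states of mass $m$ is finite. A bounded solution of mass $m$ converges along a sequence of times to such a steady state, and its data satisfy $\mathcal F(u_0,v_0,h_0)\ge\lambda_m$.
\end{proposition}

The data in \cite{SJ} concentrate at an interior point, which requires $m>8\pi$. We concentrate them at a boundary point, as Horstmann and Wang \cite{HW} did for the classical Keller--Segel system.

\medskip
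\noindent\textbf{Proof of Theorem \ref{T4}.}
Take $u_0\in C_c^\infty(\Omega_r)$ with $0\le u_0\le Cr^{-2}$ and $\|u_0\|_1=m$. Put $h_0=u_0$, and let $v_0$ solve the Neumann problem $-\Delta v_0+v_0=u_0$. Then \eqref{A0} holds and the last term of $\mathcal F$ vanishes. Also, $v_0$ minimizes $\frac12\|z\|_{H^1}^2-\int_\Omega u_0z$ over $H^1(\Omega)$. Comparing it with $z=\frac m\pi\ln(1/r)\,\zeta_r$ and using \eqref{zeta}, we get
\[
\mathcal F(u_0,v_0,h_0)\le\Big(2m-\frac{m^2}{2\pi}+o(1)\Big)\ln\frac1r\qquad\text{as }r\to0 .
\]
Since $m>4\pi$, this is less than $\lambda_m$ for small $r$. The solution is global by Theorem \ref{T1} and unbounded by Proposition \ref{SJprop}.\qed

\section{Boundedness under linear damping}\label{S7}

\noindent\textbf{Proof of Theorem \ref{T5}.}
The hypothesis implies \eqref{H}, so the solution is global by Theorem \ref{T1}. It also provides $\mu,b>0$, depending only on $f$, such that
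\[
sf(s)\ge\mu s-b,\qquad s\ge0 .
\]
By \eqref{means} we have $\bar u'\le b-\mu\bar u$, and so $\limsup_{t\to\infty}\bar u\le b/\mu$. Since $\K$ is order preserving, \eqref{id1} gives $w_t+\mu w\le\bar\varphi+\kappa b$. Therefore
\[
\|w(t)\|_\infty\le\kappa e^{-\mu t}\|u_0\|_\infty+\frac{\kappa b}\mu+\int_0^te^{-\mu(t-s)}\bar\varphi(s)\,\rd s .
\]
We split the integral into unit intervals and apply Corollary \ref{flux}. This shows that $w$ is bounded and that
\[
\limsup_{t\to\infty}\|w(t)\|_\infty\le\frac{\kappa b}\mu+\frac{\Lambda(b/\mu)}{1-e^{-\mu}} .
\]
The right-hand side does not depend on the initial data, so \eqref{absorb} follows from Proposition \ref{criterion}.\qed

\end{document}
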